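# Exact form factor of a time-reversal invariant periodic chain of chaotic cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring of $N$ identical chaotic cells joined by leads with $\Lambda$ open modes. The scattering matrix common to all cells is drawn from the circular orthogonal ensemble. We obtain the form factor for any two Bloch numbers as an explicit threefold integral, exact at all times and for all $N$ and $\Lambda$. For the infinite chain with $\Lambda\ge2$ we also determine the ballistic scaling function exactly. It diverges logarithmically at zero velocity. Accordingly, the mean form factor at fixed winding number does not decay as $1/t$, but as $(4\Lambda/\pi)\,t^{-1}\ln t$.

## I. Introduction

In a lattice of chaotic cells a classical particle diffuses, while its quantum counterpart occupies Bloch bands and ultimately moves ballistically. Both kinds of motion leave their mark on the spectral form factor.

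Dittrich, Mehlig, Schanz and Smilansky [1] analysed this for a time-reversal invariant billiard chain, using form factors resolved by the winding number $n$. Below the Heisenberg time of a cell, the diagonal approximation gave them the diffusion propagator. Above it, stationary phase gave a scaling form $t^{-1}F(n/t)$, and hence a $1/t$ decay at $n=0$. The constant $F(0)$ was fixed by matching the two approximations. In Ref. [2] the same matching led to a Gaussian $F$.

The sharpest available results come from the nonlinear sigma model, which requires a large cell conductance. The correlator of Simons and Altshuler [3] describes the passage through the Heisenberg time when time reversal is broken [2]. Taniguchi, Hashimoto, Simons and Altshuler [4] extended it, together with the velocity distribution, to the orthogonal–unitary crossover near $q=0$. The chain with finitely many modes and a random scattering matrix was studied numerically by Barra, Pagneux and Zuñiga [5].

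Here we compute the form factor of that chain exactly, with time-reversal symmetry, over the whole Brillouin zone and at any conductance. The outcome, Eqs. (8) and (10), needs neither the diagonal approximation nor a matching. We then obtain the scaling function, Eq. (15), and the long-time decay, Eq. (20), which corrects the $1/t$ law for the ensemble mean. At infinite conductance the singularity of $F$ is implicit in the velocity distribution of Ref. [4]. To our knowledge its consequence for the form factor has not been drawn.

The method borrows from several sources. Superintegrals of this kind go back to Efetov and, for circular ensembles, to Zirnbauer [6]. Expansions of dynamical correlators in Jack polynomials are due to Ha and to Lesage, Pasquier and Serban [7]. Appendix B uses a deformed operator of the type studied by Sergeev and Veselov [8]. Our statements concern the ensemble; applying them to a particular billiard requires the usual random-matrix hypothesis.

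Section II defines the model. Section III derives the exact form factor, and section IV treats the ballistic regime. Section V collects the conclusions. Four calculations are placed in appendices.

## II. The chain and its form factors

Let $M=2\Lambda$, and let the $M\times M$ matrix $S$ belong to the circular orthogonal ensemble (COE). As in Ref. [1], Bloch's theorem reduces the chain to

$$
W(q)=\Gamma(q)S,\qquad \Gamma(q)=\begin{pmatrix}0&e^{-iq}\\ e^{iq}&0\end{pmatrix}\otimes 1_\Lambda ,\qquad q\in\frac{2\pi}{N}\mathbb Z_N .
$$

The eigenphases $\theta_j(q)$ of $W(q)$ form the bands. Time is the number $t\ge1$ of passages through a cell. We define

$$
K_t(q,q')=\big\langle \mathrm{Tr}\,W(q)^t\,[\mathrm{Tr}\,W(q')^t]^*\big\rangle,\qquad
S_N(n;t)=\frac1{N^2}\sum_{q,q'}e^{in(q-q')}K_t(q,q').\tag{1}
$$

The form factor of Ref. [1] corresponds to $(N/M)S_N$, its time variable to $t/NM$, and its conductance to $g_1=\pi M$.

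The traces are even in $q$, and $W(q+\pi)=-W(q)$. Hence $S_\infty(n;t)$ vanishes unless $n\equiv t \pmod 2$.

The COE is invariant under $S\to USU^T$ for unitary $U$. With $U=2^{-1/2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}$ we may therefore take

$$
\Gamma(q)=C+sJ,\qquad C=\cos q,\quad s=\sin q,
$$

where $J$ is real and antisymmetric with $J^2=-1$. Primes refer to $q'$, and we write $\kappa=CC'$ and $\sigma=ss'$.

## III. Spectral correlations at arbitrary times

### A. Expansion in zonal polynomials

We use the following facts [9,10]. Under $S\to g^TSg$ with $g\in GL(M)$, the polynomials in a symmetric matrix split into inequivalent irreducible spaces $\mathcal P_\nu$. These are labelled by partitions $\nu$ with at most $M$ parts. Write $f_\nu$ for the components of $f$, and $k_\nu(S,Y)$ for those of $e^{\mathrm{Tr}SY}$, with $Y$ symmetric. Define a bilinear form by $\{e^{\mathrm{Tr}SY},e^{\mathrm{Tr}SY'}\}=e^{\mathrm{Tr}YY'}$. For polynomials with real coefficients,

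$$
\langle fg^*\rangle=\sum_\nu\frac{\{f_\nu,g_\nu\}}{(\Lambda+\frac12)_\nu},\qquad
(n)_\nu=\prod_i\prod_{l=0}^{\nu_i-1}\Big(n-\frac{i-1}2+l\Big).\tag{2}
$$

Moreover, as formal power series,

$$
\det(1-YS\otimes A)^{-1/2}=\sum_\nu k_\nu(S,Y)Z_\nu(A).\tag{3}
$$

The zonal polynomial $Z_\nu$ is a polynomial in the traces $\mathrm{Tr}A^k$, with $Z_\nu(1_r)=(r/2)_\nu$. Equation (3) is an identity in these traces, so it also holds for supermatrices. We use it for

$$
A=\mathrm{diag}(x_1,x_2\,|\,y,y),\qquad \mathrm{Str}A^k=x_1^k+x_2^k-2y^k .
$$

Put $L=-\ln\det(1-\Gamma S)=\sum_t\mathrm{Tr}(\Gamma S)^t/t$. Then

$$
K_t(q,q')=t^2\sum_{|\nu|=t}\frac{\{L_\nu,L'_\nu\}}{(\Lambda+\frac12)_\nu}.\tag{4}
$$

For symmetric $\Gamma$, Eq. (3) gives $L_\nu=d_\nu k_\nu(S,\Gamma)$, where $d_\nu=\partial_n(n)_\nu|_{n=0}$. The difficulty is that $\Gamma(q)$ is not symmetric.

### B. A generating function

Take $M$ supervectors $\Phi_k$ with two commuting and two anticommuting components. Let $G=OSp(2|2)$, including both connected components, be the group preserving their scalar products $\mathsf S_{kl}=\frac12\Phi_k\cdot\Phi_l$. We need three standard facts.

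1. The Fock pairing $(\Psi,\Psi')$ of polynomials in $\Phi$ is nondegenerate and $G$-invariant. For Gaussians $e^{\Phi\cdot P\Phi/2}$ and $e^{\Phi\cdot P'\Phi/2}$ it equals $\mathrm{Sdet}(1-PP')^{-1/2}$.
2. Every $G$-invariant polynomial is a polynomial in $\mathsf S$ [11].
3. The Berezin–Haar integral $I$ over $G$ is invariant under translations and inversion. For $H=GL(1|1)$ it can be performed first over $H$ and then over $G/H$ [12]. The commuting variables run over the compact real forms.

Let $j$ run over the orbit $G/H$ of elements of the Lie superalgebra with $j^2=-1$, and let $\int_j$ be the normalized invariant integral. Both are written out in appendix A. For any matrix $\Gamma$, with symmetric and antisymmetric parts $\Gamma_s$ and $\Gamma_a$, set

$$
E_\Gamma(j)=\exp\tfrac12\Phi\cdot(\Gamma_s\otimes1+i\Gamma_a\otimes j)\Phi .
$$

We claim that

$$
\int_jE_\Gamma(j)=1+\sum_\nu\frac{L_\nu(\mathsf S)}{d_\nu}.\tag{5}
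$$

The sum covers the nonempty $\nu$ for which $\mathcal P_\nu$ does not vanish on $\mathsf S$. For these $d_\nu\neq0$, and for all others $L_\nu=0$.

To see this, let $\hat\Psi(S)=(\Psi,e^{\mathrm{Tr}S\mathsf S})$. We have $(I\Psi,\Psi')=(\Psi,I\Psi')$, and $I\Psi'$ is a polynomial in $\mathsf S$. Thus $I\Psi$ is determined by $\hat\Psi$. The map $\hat\Psi\mapsto I\Psi$ commutes with $GL(M)$, so Schur's lemma gives

$$
I\Psi=\sum_\nu c_\nu\hat\Psi_\nu(\mathsf S),\tag{6}
$$

with $c_\nu$ independent of $\Psi$.

Now take a block-diagonal point $j_0$ of the orbit, and let $\Pi$ project on the commuting components. Multiply the matrix in the exponent of $E_\Gamma(j_0)$ by $1+(z-1)\Pi$. By fact 1, the transform of this Gaussian is $\det(1-\Gamma S)/\det(1-z\Gamma S)$. Its $z$-derivative $\Psi$ at $z=1$ therefore has $\hat\Psi=\sum_\nu|\nu|L_\nu$. In particular, $L_\nu=0$ whenever $\mathcal P_\nu$ vanishes on $\mathsf S$.

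In $I\Psi$, the integral over the stabilizer $H$ of $j_0$ acts only on $\Pi$. It replaces $\Pi$ by a nonzero multiple of the identity, because the two odd generators of $H$ satisfy $[Q_1,[Q_2,\Pi]]_+=\pm1$. In degree $t$, $I\Psi$ is thus a fixed nonzero multiple of $t\int_jE_\Gamma(j)$.

Equation (6) now shows that $\int_jE_\Gamma=1+\sum c'_\nu L_\nu(\mathsf S)$, with $c_\nu'$ independent of $\Gamma$. For symmetric $\Gamma$ the left side is $e^{\mathrm{Tr}\Gamma\mathsf S}$, so $c'_\nu d_\nu=1$. This proves Eq. (5).

Next we pair Eq. (5) for $\Gamma(q)$ with the same equation for $\Gamma(q')$, substituting $\Phi\to A^{1/2}\Phi$ in the latter. Fact 1 evaluates the left side and Eq. (3) the right side:

$$
\int_j\int_{j'}\mathrm{Sdet}\big(C-C'A+sj+s'A^{1/2}j'A^{1/2}\big)^{-\Lambda}
=1+\sum_\nu\frac{\{L_\nu,L_\nu'\}}{d_\nu^2}Z_\nu(A).\tag{7}
$$

Here the eigenvalues $\pm i$ of $J$ contribute equal factors. We also used $\mathrm{Sdet}(C+sj)=1$ and the symmetry $j\to-j$ of the orbit.

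### C. The exact form factor

The left side of Eq. (7) is elementary. Introduce

$$
x=\sqrt{x_1x_2},\qquad b=\frac{x_1+x_2}{2x},\qquad R=(x_1-y)(x_2-y),
$$
$$
\alpha=s+s'x,\qquad \alpha'=s'+sx,\qquad u=\tfrac12(1+y^2)-\kappa y+\sigma by,
$$
$$
B=1+x^2-2x(\kappa b-\sigma),\qquad D_\pm=1+y^2-2y\cos(q\pm q').
$$

By appendix A it equals $\frac12[\mathcal J(q,q')+\mathcal J(q,-q')]$, where

$$
\mathcal J(q,q')=\sum_\pm\Big(\frac{D_\pm}{B}\Big)^{\Lambda}\left\{\frac12+\frac{\Lambda R\sin^2(q\pm q')}{BD_\pm}\pm\frac1y\Big[\frac{xu}{B}+\frac{(\Lambda+1)R\,\alpha\alpha'}{B^2}\Big]\right\}.\tag{8}
$$

The pole at $y=0$ cancels between the two terms. Appendix B shows that, for nonempty $\nu$ with at most $M$ parts,

$$
\int\! d\mu\,Z_\nu(A)=\frac{d_\nu^2}{(\Lambda+\frac12)_\nu},\qquad
d\mu=\frac{|x_1-x_2|\,|y|}{2xR^2}\Big[\frac{(1-x_1)(1-x_2)}{(1-y)^2}\Big]^\Lambda dx_1\,dx_2\,dy,\tag{9}
$$

where $0<x_1,x_2<1$ and $y<0$.

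Let $\mathcal J_t$ be the coefficient of $z^t$ in $\mathcal J$ after the scaling $(x_1,x_2,y)\to z(x_1,x_2,y)$. Since $B^{-m}$ generates the Gegenbauer polynomials of $\kappa b-\sigma$, this coefficient is a finite combination of them. Equations (4), (7) and (9) give our main result,

$$
\boxed{\;K_t(q,q')=\frac{t^2}{2}\int d\mu\;\big[\mathcal J_t(q,q')+\mathcal J_t(q,-q')\big].\;}\tag{10}
$$

It holds for all $t\geq1$, $\Lambda\ge1$, $q$ and $q'$. Through Eq. (1) it gives $S_N(n;t)$ for every $N$ and $n$.

### D. Limiting cases

The first two orders are

$$
K_1=\frac{2M\kappa}{M+1},\qquad K_2=\frac4{M+1}\Big[1+M\sigma^2+\frac{M^2+M-4}{M+3}\kappa^2\Big].
$$

At $q=q'=0$ these are the known COE moments. For $\Lambda=1$, direct diagonalization gives $K_t=4\int_0^1T_t(\rho C)T_t(\rho C')\,d\rho$ with Chebyshev polynomials $T_t$, in agreement with both expressions.

The next limit serves only for comparison with earlier work. It is a leading-order Laplace evaluation, for which we give no error bound. Let $\Lambda\to\infty$ at generic $q$, with $\delta=q-q'=O(\Lambda^{-1/2})$ and $z=e^{-p/M}$. The term containing $\Lambda+1$ dominates, and $b-1$ is of order $1/\Lambda$. Integrate over $b$, and put $\lambda_1=(1+x)/(1-x)$ and $\lambda_2=(1+y)/(1-y)$. Up to a term independent of $p$,

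$$
\sum_t\frac{K_tz^t}{t^2}\simeq\int_1^\infty\! d\lambda_1\int_{-1}^1\! d\lambda_2\,
\frac{e^{-p(\lambda_1-\lambda_2)/2-\Lambda\delta^2(\lambda_1^2-\lambda_2^2)/4}}{(\lambda_1-\lambda_2)^2}.
$$

With $\tau=t/M$, and $t$ even in the second formula, this gives

$$
K_t\simeq\Lambda\int_{|1-\tau|}^{1+\tau}\!d\ell\,e^{-t\ell\delta^2/2},\qquad
S_\infty(0;t)\simeq\frac{4M}{\sqrt{2\pi t}}\Big(\sqrt{1+\tau}-\sqrt{|1-\tau|}\Big).\tag{11}
$$

This is the known sigma-model result [2,3]. Its asymptotes are the $\sqrt t$ and $1/t$ laws of Ref. [1].

## IV. The ballistic regime

From now on $N=\infty$, and $\Lambda\ge2$ is fixed.

### A. The scaling function

We first justify dropping correlations between different bands. Let $t\to\infty$ and $q,q'\to q_0$. Suppose that, for almost every $S$, the $\theta_j(q_0)$ are distinct and their differences have nonzero gradient in $S$. Remove a set of small measure by a smooth cutoff, and integrate by parts once in $S$. This gives

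$$
K_t(q,q')=\Big\langle\sum_je^{it[\theta_j(q)-\theta_j(q')]}\Big\rangle+o(1).\tag{12}
$$

The supposition holds at $q_0=0$, where the eigenphases are part of a local coordinate system on the COE. It amounts to the nonvanishing of a real-analytic function of $(S,q_0)$, namely the product of the squared gradients times a power of the discriminant. It therefore also holds for almost every $q_0$.

Let $F(v;q)=\langle\sum_j\delta(v-\theta_j'(q))\rangle$ and $F(v)=\int_0^{2\pi}F(v;q)\,dq/2\pi$. We have

$$
\sum_nS_\infty(n;t)e^{ikn/t}=\int_0^{2\pi}\frac{dq}{2\pi}\,K_t(q,q+k/t).
$$

By Eq. (12) and the bound $|K_t|\le M^2$, this tends to the Fourier transform of the even function $F$. Since $S_\infty\ge0$, we obtain the weak convergence

$$
\sum_nS_\infty(n;t)\,\delta(v-n/t)\;\longrightarrow\;F(v).\tag{13}
$$

This is the scaling law of Ref. [1]. We now determine $F$.

A normalized eigenvector $\psi$ has velocity $v=-i\psi^\dagger J\psi$. Put $|\psi^T\psi|^2=(1-v^2)\rho$ and

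$$
\Omega=s^2+C^2v^2,\qquad \Delta=1-(1-\Omega)\rho .
$$

For $s\ne0$, appendix C gives the mean density of eigenvectors, relative to the uniform probability measure, as

$$
\Lambda(2\Lambda+1)\,\frac{s^2}{\Delta^{\Lambda+3/2}}\int_0^1d\omega\,\sqrt{1-\omega}\,(1-\omega s^2)^{\Lambda-2}(\Omega-\omega s^2\Delta).\tag{14}
$$

Under the uniform measure, $v$ and $\rho$ are independent, with densities proportional to $(1-v^2)^{\Lambda-1}$ and $(1-\rho)^{\Lambda-2}$. Hence, for $|v|<1$,

$$
\boxed{\;F(v;q)=\frac{\Lambda(2\Lambda+1)!!}{2^\Lambda(\Lambda-2)!}\,s^2(1-v^2)^{\Lambda-1}\!\int_0^1\!\!\int_0^1\! d\rho\,d\omega\,\frac{\sqrt{1-\omega}\,[(1-\rho)(1-\omega s^2)]^{\Lambda-2}(\Omega-\omega s^2\Delta)}{\Delta^{\Lambda+3/2}}.\;}\tag{15}
$$

This function is bounded as long as $\Omega$ stays away from zero. For $\Omega\to0$, the integral $\int(1-\rho)^{\Lambda-2}\Delta^{-\Lambda-3/2}d\rho$ is asymptotic to $\mathrm{Beta}(\Lambda-1,\frac52)\,\Omega^{-5/2}$. The term $\omega s^2\Delta$ contributes only at relative order $s^2$. Therefore

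$$
F(v;q)=\Lambda s^2\Omega^{-3/2}[1+o(1)].\tag{16}
$$

Integration over the neighbourhoods of $q=0$ and $q=\pi$ gives

$$
F(v)\sim\frac{2\Lambda}{\pi}\ln\frac1{|v|},\qquad v\to0.\tag{17}
$$

Thus the ensemble has no finite $F(0)$.

Equation (16) also gives the density of the curvatures $\chi=\theta_j''(0)=\lim_{q\to0}\theta_j'(q)/q$:

$$
P(\chi)=\lim_{q\to0^+}qF(\chi q;q)=\Lambda(1+\chi^2)^{-3/2}.\tag{18}
$$

No mass is lost in this limit, since $\int P=M$. The curvature law known for large Gaussian matrices [13] is therefore exact here.

### B. Decay at fixed winding number

Equation (13) does not determine the form factor at fixed $n$. For this we need a uniform estimate, which appendix D derives from Eq. (10):

$$
|K_t(q,q')|\le c_\Lambda\big(1+t|q^2-q'^2|\big)^{-\Lambda},\qquad 0\le q,q'\le\pi/2.\tag{19}
$$

For $n\equiv t\pmod2$, the symmetries of section II give

$$
S_\infty(n;t)=\frac4{\pi^2}\int_0^{\pi/2}Y(q)\,dq,\qquad Y(q)=\cos nq\int_0^{\pi/2}\cos nq'\,K_t(q,q')\,dq' .
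$$

By Eq. (19), $|Y|\le\mathrm{const}\cdot\min(t^{-1/2},1/tq)$. For any fixed large $a$, the ranges $q<at^{-1/2}$ and $q>1/a$ thus contribute $O(1/t)$.

For the remaining range, take any sequence with $q\to0$ and $tq^2\to\infty$, and substitute $q'=q+k/tq$. The bands are almost surely even and analytic near zero, so $t[\theta_j(q')-\theta_j(q)]\to k\theta_j''(0)$. By Eq. (12), $K_t$ tends to the Fourier transform of $P$. Equation (19) supplies the integrable majorant $c_\Lambda(1+|k|)^{-\Lambda}$. Consequently $tqY(q)\to2\pi P(0)=2\pi\Lambda$.

The integral of $dq/q$ over this range is $\frac12\ln t+O(1)$. Letting first $t$ and then $a$ tend to infinity, we find, for every fixed $n$,

$$
\boxed{\;S_\infty(n;t)=\frac{4\Lambda}{\pi}\,\frac{\ln t}{t}\,[1+o(1)],\qquad t\to\infty,\quad t\equiv n\ (\mathrm{mod}\ 2).\;}\tag{20}
$$

The origin of the logarithm is simple. Time reversal forces every band to be stationary at $q=0$ and $\pi$. In a single sample such a point contributes $1/(t|\chi|)$, up to a constant, as found in Ref. [1]. But $P(0)>0$, so this coefficient has infinite mean.

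The ratio of Eq. (20) to the tail of Eq. (11) is $\ln t/\sqrt{2g_1}$. The logarithm is therefore lost if the conductance is sent to infinity first.

## V. Conclusions

For a periodic chain whose cells share one COE scattering matrix, we have established the following.

(i) The form factor is given by Eq. (10) at all times, for every chain length and number of modes. This includes the Heisenberg time and the symmetry points of the Brillouin zone.

(ii) For $\Lambda\geq2$, the ballistic scaling function is the zone average of Eq. (15). It is not Gaussian, and it diverges logarithmically at the origin.

(iii) For $\Lambda\geq2$, the mean form factor of the infinite chain decays as $t^{-1}\ln t$ at fixed winding number. The leading coefficient does not depend on $n$, so it does not carry the factor of two that distinguishes $n=0$ in the diffusive regime.

## Appendix A: The angular integral

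Auxiliary symbols are local to each appendix. For $2\times2$ matrices let $X^\#$ be the adjugate, and for traceless ones put $\mathbf p\cdot\mathbf p'=-\frac12\mathrm{tr}\,\mathbf{pp}'$. With $\mathbf e=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, one component of the orbit is

$$
j=\begin{pmatrix}(1-\varepsilon/2)\mathbf e&\xi\\ \xi^\#\mathbf e&(1+\varepsilon/2)\mathbf n\end{pmatrix},\qquad
\mathbf e\xi=-\xi\mathbf n,\quad \xi\xi^\#=\varepsilon\mathbf e,\quad\xi^\#\xi=\varepsilon\mathbf n .
$$

Here $\mathbf n$ is a unit vector in $su(2)$. The matrix $\xi$ contains two Grassmann variables, and $\varepsilon$ is proportional to their product. The other component consists of the matrices $-j$ and produces the average over $\pm q'$.

Invariance requires $\int_jj=0$. On each component this fixes the normalized measure as $2\partial_\varepsilon\int(d^2n/4\pi)(1+\varepsilon/2)$.

Let $A_0=\mathrm{diag}(x_1,x_2)$, $c=\mathbf n\cdot\mathbf n'$, $\beta=C-C'y$ and $\eta=s\varepsilon+s'x\varepsilon'$. The matrix in Eq. (7) is

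$$
\begin{pmatrix}(\tilde\alpha+\mathbf a)\mathbf e&X\\X^\#\mathbf e&\beta+\mathbf m\end{pmatrix},
$$

with

$$
\tilde\alpha=\alpha-\eta/2,\qquad \mathbf a=(C'A_0-C)\mathbf e,\qquad X=s\xi+s'\sqrt{yA_0}\,\xi',
$$
$$
\mathbf m=s(1+\varepsilon/2)\mathbf n+s'y(1+\varepsilon'/2)\mathbf n' .
$$

The diagonal blocks have determinants $\tilde B=B-\alpha\eta+\eta^2/4$ and $D=\beta^2+\mathbf m\cdot\mathbf m$.

Expand $X$ in quaternion units with odd coefficients $X_0,\dots,X_3$, and put $U=8X_0X_1X_2X_3$. Multiplying out gives

$$
X\mathbf pX^\#=\mathbf p\cdot X^\#X,\qquad(\mathbf p\cdot XX^\#)(\mathbf p'\cdot X^\#X)=0,
$$
$$
(\mathbf p\cdot XX^\#)^2=-(\mathbf p\cdot X^\#X)^2=U\,\mathbf p\cdot\mathbf p .
$$

The Schur complement therefore has determinant $\tilde B-Q/D+U(4\beta^2-D)/D^2$, where

$$
Q=2(\beta\,\mathbf a\cdot XX^\#-\tilde\alpha\,\mathbf m\cdot X^\#X),\qquad Q^2=4U(\beta^2B-\alpha^2D).
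$$

It follows that

$$
\mathrm{Sdet}^{-\Lambda}=\frac{D^\Lambda}{\tilde B^\Lambda}\left\{1+\frac\Lambda{\tilde BD}\Big[Q+U\Big(1+\frac{2(\Lambda-1)\beta^2}D-\frac{2(\Lambda+1)\alpha^2}B\Big)\Big]\right\}.\tag{A1}
$$

Because $\mathbf e\xi=-\xi\mathbf n$, the same mixed term $P$, bilinear in $\xi$ and $\xi'$, appears in

$$
\mathbf e\cdot XX^\#=s^2\varepsilon+s'^2xyb\,\varepsilon'+P,\qquad \mathbf n\cdot X^\#X=s^2\varepsilon+s'^2xyc\,\varepsilon'+P .
$$

Subtracting the squares gives $U=\sigma^2xy(b-c)\varepsilon\varepsilon'=\sigma x(u-D/2)\varepsilon\varepsilon'$.

Mixed terms enter Eq. (A1) only linearly and integrate to zero. We omit them and eliminate $c$ in favour of $D$. Then $Q=Q_0-\tilde\alpha\eta D$, with

$$
Q_0=sg\,\varepsilon+s'xg'\varepsilon'+\sigma(\alpha h-x\beta^2)\varepsilon\varepsilon',\qquad h=sx+s'y^2,
$$
$$
g=2s\beta(C'xb-C)+\alpha(\beta^2-s^2+s'^2y^2),
$$
$$
g'=2s'y\beta(C'x-Cb)+\alpha(\beta^2+s^2-s'^2y^2).
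$$

The Jacobian $dD/dc=2\sigma y(1+\varepsilon/2)(1+\varepsilon'/2)$ absorbs the measure. Thus $\sigma y\mathcal J$ is the coefficient of $\varepsilon\varepsilon'$ in $\int dD\,\mathrm{Sdet}^{-\Lambda}$. An antiderivative of Eq. (A1) is

$$
\frac{D^{\Lambda+1}}{(\Lambda+1)B^\Lambda}+\frac{Q_0D^\Lambda}{\tilde B^{\Lambda+1}}+\frac{\sigma x\,\varepsilon\varepsilon'D^\Lambda}{B^{\Lambda+1}}\Big[u-\frac{2(\Lambda+1)u\alpha^2}B-(\Lambda-1)\beta^2+\frac{2\Lambda u\beta^2}D\Big].\tag{A2}
$$

The limit $c=1$ corresponds to $D=D_++m(s\varepsilon+s'y\varepsilon')+\frac12\sigma y\varepsilon\varepsilon'$, where $m=s+s'y$. Its contribution to $\mathcal J$ is $(D_+/B)^\Lambda$ times

$$
\frac12+\frac{\alpha h+xu}{yB}+\frac{(\Lambda+1)\alpha\,x(g+g'-2\alpha u)}{yB^2}+\Lambda\,\frac{ym^2B+m(yg+xg')+x\beta^2(2u-D_+)}{yBD_+}.
$$

This reduces to the upper term of Eq. (8) by the polynomial identities

$$
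x(g+g'-2\alpha u)=R\alpha'-Bh,
$$
$$
ym^2B+m(yg+xg')+x\beta^2(2u-D_+)=\alpha hD_++yR\sin^2(q+q').
$$

Both follow by comparing coefficients in $x$ and $b$. For the second, use $D_+=\beta^2+m^2$, $C'm+s'\beta=\sin(q+q')$ and $Cm-s\beta=y\sin(q+q')$.

Finally, the substitution $(s',x,b)\to-(s',x,b)$ leaves Eq. (A2) unchanged, exchanges the two limits, and reverses the sign of $\sigma y$. It produces the lower term of Eq. (8).

## Appendix B: The radial integral

For variables $x_i$ with multiplicities $m_i\in\{1,-2\}$, put $r=\sum m_i$ and

$$
w=\prod_i|x_i|^{m_i(\gamma-\frac{r+1}2)}(1-x_i)^{m_i(\lambda-\gamma-\frac{r+1}2)}\prod_{i<l}|x_i-x_l|^{m_im_l},
$$
$$
\mathcal H=\sum_i\frac1{m_iw}\,\partial_i\,w\,x_i(1-x_i)\,\partial_i .
$$

Apply $\mathcal H$ to a polynomial in $p_k=\sum m_ix_i^k$, and complete the sums over $i\ne l$ by their diagonal terms. Since $1-m_i^2/2=m_i/2$, the result is a polynomial in the $p_k$ that depends on the multiplicities only through $r$. The formula known for $m_i=1$ [10] therefore holds in general:

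$$
\mathcal HZ_\nu=-e_\nu Z_\nu+\sum_{\nu'}h_{\nu\nu'}Z_{\nu'},\qquad e_\nu=\sum_i\nu_i(\nu_i-i+\lambda).
$$

Here $\nu'$ is $\nu$ with one box removed, and $h_{\nu\nu'}$ is polynomial in $r$ and $\gamma$.

For $m_i=1$, $w$ is the matrix beta density, under which $Z_\nu$ has mean $\ell_\nu=(r/2)_\nu(\gamma)_\nu/(\lambda)_\nu$ [10]. Integration by parts gives

$$
e_\nu\ell_\nu=\sum_{\nu'}h_{\nu\nu'}\ell_{\nu'},\tag{B1}
$$

which is then a rational identity in $r$, $\gamma$ and $\lambda$. For $|\nu|\ge2$, divide by $r\gamma/2$ and let $r,\gamma\to0$. This shows that $d_\nu^2/(\lambda)_\nu$ obeys Eq. (B1) at $r=\gamma=0$.

Now take $m=(1,1,-2)$, $\gamma=0$ and $\lambda=\Lambda+\frac12$. Then $d\mu=\frac12w\,dx_1dx_2dy$, and $\int d\mu\,\mathcal HZ_\nu$ is a sum of boundary fluxes:

- The flux vanishes on the faces and at $x_1=x_2$.
- It vanishes at $y=-\infty$, because by Eq. (3) $Z_\nu$ has degree at most $M$ in $y$.
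- It is $O(\epsilon^{1/2})$ at distance $\epsilon$ from an edge $x_i=y=0$.
- It is $O(\epsilon^{|\nu|-1})$ at distance $\epsilon$ from the origin.

Hence $\int d\mu\,Z_\nu$ also obeys Eq. (B1) for $|\nu|\ge2$. Since $e_\nu>0$ for partitions with at most $M$ parts, only $\nu=(1)$ remains to be checked.

In that case $(\Lambda+\frac12)\int d\mu\,Z_{(1)}$ equals the flux at the origin, which does not depend on $\Lambda\ge0$. At $\Lambda=0$, with $Z_{(1)}=(x_1+x_2-2y)/2$, the integral over $y$ leaves

$$
\int d\mu\,Z_{(1)}=\frac14\int_0^1\!\!\int_0^1\frac{|\ln(x_1/x_2)|}{\sqrt{x_1x_2}}\,dx_1dx_2=2 .
$$

The flux is therefore 1, which proves Eq. (9).

## Appendix C: The density of eigenvectors

The COE is invariant under multiplication by a phase, so we may fix the eigenphase at zero. The eigenvalue equation reads $S\psi=\varphi$, with $\varphi=\Gamma^{-1}\psi$. By the Kac–Rice formula [14], the mean density of solutions is the density of $S\psi$ at $\varphi$, times the conditional mean of the Jacobian $|\det(1-W|_{\psi^\perp})|^2$.

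For the COE, $|\psi^TS\psi|^2$ has the beta distribution with parameters $1$ and $(M-1)/2$, and $S\psi$ is otherwise isotropic [15]. Relative to the uniform measure, the first factor is therefore $\frac12\Delta^{-(M-1)/2}$.

Choose the phase of $\psi$ so that $\zeta=\psi^T\psi\ge0$. By symmetry of $S$, the condition also implies $S\varphi^*=\psi^*$. On $V=\{\psi,\varphi^*\}^\perp$, $S$ is then a COE matrix $S'$ of size $M-2$, mapping $V$ to $V^*$.

The remaining direction in $\psi^\perp$ is $e=(\varphi^*-C\zeta\psi)/\sqrt\Delta$. It satisfies

$$
1-e^\dagger We=2s(s+ivC)/\Delta .
$$

Taking the Schur complement, the Jacobian becomes $4s^2\Omega\Delta^{-2}|\det(1-\tilde\Gamma S')|^2$. The unitary $\tilde\Gamma$ is given, as a bilinear form on $V^*$, by

$$
\tilde\Gamma(f,g)=f^T\Gamma g+\frac{2C^2(f^T\psi^*)(g^T\varphi)}{s(s+ivC)} .
$$

It differs from $\Gamma$ only within the span of $\psi,J\psi,\psi^*,J\psi^*$. In this span choose coordinates with $J=\mathrm{diag}(i,i,-i,-i)$ and $f^Tg=f_1g_3+f_2g_4+f_3g_1+f_4g_2$, such that $\psi=(p,0,m,l)$ has real entries. The part of $V^*$ in this span has the basis

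$$
f=(l,-m,0,-e^{2iq}p),\qquad g=(0,-p,l,-m),
$$

with Gram determinant $\Delta$. Using $4p^2l^2=1-v^2-\zeta^2$, we find

$$
\tfrac12[\tilde\Gamma(f,g)-\tilde\Gamma(g,f)]=-e^{iq}s\Delta/(s+ivC).
$$

A $2\times2$ unitary is unitarily congruent to a rotation whose sine is the modulus of its antisymmetric entry. Thus $\tilde\Gamma$ is congruent to a direct sum of $\Lambda-1$ plane rotations. Of their squared sines $s_i^2$, $\Lambda-2$ equal $s^2$ and one equals $s^2\Delta/\Omega$.

To average over $S'$, repeat section III B with the anticommuting components alone. Then $G=SU(2)$, no source is needed, $d_\nu$ is replaced by $(-1)_\nu$, and only $\nu=(1^k)$ occurs. The part of degree $k$ of $\det(1-\tilde\Gamma S')$ therefore has mean square modulus

$$
\frac{(k+1)!\,(M-1-k)!}{(M-1)!}\;[z^k]\int_{-1}^1\frac{dc}2\prod_i\big[(1+z)^2-2z(1+c)s_i^2\big],
$$

where $[z^k]$ extracts a coefficient. Write the prefactor as $M(M+1)\int_0^1a^{k+1}(1-a)^{M-1-k}da$, sum over $k$, and substitute $\omega=2a(1-a)(1+c)$. The result is

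$$
\big\langle|\det(1-\tilde\Gamma S')|^2\big\rangle=\frac{M(M+1)}4\int_0^1d\omega\,\sqrt{1-\omega}\,\prod_i(1-\omega s_i^2).
$$

Multiplying the factors gives Eq. (14).

## Appendix D: Decay of cross correlations

Let $0\le q,q'\le\pi/2$, $\delta=|q-q'|$ and $\Sigma=q+q'$. Below, $q'$ may carry either of the signs occurring in Eq. (10), with $\delta$ and $\Sigma$ unchanged. Implied constants depend only on $\Lambda$. Since $|K_t|\le M^2$, we may assume that $t$ is large. We take $x_2\le x_1$ and write $\epsilon_i=1-x_i$, $r_i=\sqrt{x_i}$ and $\varsigma=\sin(q+q')$.

We have $\alpha\alpha'=\sigma B+T$, with $T=x\varsigma^2+\sigma\kappa(r_1-r_2)^2$. Also, $(D_+^\Lambda-D_-^\Lambda)/y$ is $\sigma$ times a polynomial. Hence

$$
\mathcal J=P_0B^{-\Lambda}+\Sigma^2P_1B^{-\Lambda-1}+\Sigma^2TP_2B^{-\Lambda-2},
$$

where the $P_k$ are polynomials in $x$, $xb$ and $y$, with bounded coefficients and degree at most $M$ in $y$.

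Under scaling by $z$, $B$ becomes $(1-z\lambda_1)(1-z\lambda_2)$, with

$$
\lambda_1\lambda_2=x^2,\qquad\lambda_1+\lambda_2=2x\cos(q+q')+\kappa(r_1-r_2)^2 .
$$

Put $\lambda=\max|\lambda_i|\le x_1$ and $d=|\lambda_1-\lambda_2|+1/t$. For $n=t-O(1)$,

$$
|[z^n]B^{-m}|\lesssim t^{m-1}d^{-m}\lambda^n .
$$

This follows from partial fractions if $|\lambda_1-\lambda_2|>1/t$, and from termwise estimation otherwise.

The region $x_1<\frac12$ is thus exponentially small. For $x_1\geq\frac12$, the integral over $y$ produces at most a logarithm of $x_2$. It remains to bound

$$
\int d\epsilon_1d\epsilon_2\;x_2^{-3/4}\,t\epsilon_2\Big(\frac{t\epsilon_1\epsilon_2}d\Big)^{\Lambda}\lambda^{t/2}\Big[1+\frac{t\Sigma^2}d+\frac{t^2\Sigma^2|T|}{d^2}\Big].\tag{D1}
$$

*Region $1-\lambda\ge\epsilon_2/10$.* We have $|\lambda_1-\lambda_2|^2=|4x^2\varsigma^2+O(\epsilon_2^2)|$, so $|\varsigma|\lesssim d+\epsilon_2$. It follows that

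$$
1+t|\varsigma|\lesssim td(1+t\epsilon_2),\qquad |T|\lesssim d^2(1+t\epsilon_2)^2 .
$$

The integrand is at most $x_2^{-3/4}t^2(1+t|\varsigma|)^{-\Lambda}e^{-t\epsilon_2/20}$ times a polynomial in $t\epsilon_2$. Since $\epsilon_1\le\epsilon_2$ and $|\varsigma|\ge\sin\delta$, this region contributes $O((1+t\delta)^{-\Lambda})$.

*Region $1-\lambda<\epsilon_2/10$.* Here $\lambda>x$, so the $\lambda_i$ are real and positive, and $d\ge\lambda^2-x^2\ge4\epsilon_2/5$. The smaller root is at least $x^2$. Therefore $1-\lambda\ge B/2\epsilon_2$, where

$$
B=\epsilon_1\epsilon_2+(r_1+r_2)^2\sin^2\frac{q+q'}2+(r_1-r_2)^2\sin^2\frac{q-q'}2 .
$$

This expression shows that $|T|\lesssim B$ and $B\gtrsim\epsilon_1\epsilon_2+\delta^2+\Sigma^2\epsilon_2^2$. Consequently

$$
|T|\lesssim\epsilon_2(1-\lambda),\qquad 1-\lambda\gtrsim\epsilon_1+\Sigma^2\epsilon_2+\delta\Sigma .
$$

For some $c>0$, the integrand of Eq. (D1) is then at most a constant times

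$$
x_2^{-3/4}\,t(t\epsilon_1)^\Lambda(\epsilon_2+t\Sigma^2)\,e^{-ct(\epsilon_1+\Sigma^2\epsilon_2+\delta\Sigma)} .
$$

Its integral is $O(e^{-ct\delta\Sigma})$. The two regions together give Eq. (19).
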